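# A short proof of the Rank Theorem for arithmetic groups over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Rank Theorem of Bux, Köhl and Witzel. From generic apartments we build a continuous field of downhill directions on the codimension-one skeleton of the Bruhat–Tits building. Both halves of the theorem follow by moving along this field. The proof needs neither Harder's reduction theory nor an analysis of descending links.

## 1. Introduction

Let $K$ be a global function field, $S$ a finite non-empty set of places, and $\mathcal O_S$ the ring of $S$-integers. A group is of type $F_m$ if it has a classifying space with finite $m$-skeleton. This implies the homological property $FP_m$.

**Rank Theorem.** *Let $\mathbf G\subset\mathrm{GL}_n$ be a connected, non-commutative, absolutely almost simple, $K$-isotropic $K$-group, and put*
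$$d=\sum_{v\in S}\operatorname{rank}_{K_v}\mathbf G .$$
*Then $\Gamma=\mathbf G(\mathcal O_S)$ is of type $F_{d-1}$ but not of type $FP_d$. In particular, its finiteness length is $d-1$.*

### Previous work

Special cases are due to Behr [Be1, Be2], Stuhler [St], Abels [Abe] and Abramenko [Abr], among others. Bux and Wortman proved the negative half in general [BW1] and the positive half in $K$-rank one [BW2]. Gandini [Ga] gave a shorter proof of the negative half, based on work of Kropholler.

The full theorem is due to Bux, Köhl (Gramlich) and Witzel [BKW]. They translate Harder's reduction theory [Har] into Busemann functions. They then construct a Morse function, correct it with zonotopes and a secondary "depth" function, and analyse its descending links using Schulz's theorem on hemisphere complexes [Sch]. The extension to approximate lattices by Hartnick and Witzel [HW] follows the same geometric argument. I know of no other proof of the positive half in general.

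### What is new

The new contribution is the proof. It covers both halves, with no restriction on the characteristic, the constant field or the type of $\mathbf G$. It has three steps.

1. An explicit height on the building is defined by degrees of subbundles. Near a high point, fewer than $n$ subspaces of $K^n$ control it (§3).
2. In a generic apartment passing near a high point, the height drops in every direction. Any finite union of such apartments lies, at infinity, in a $(d-2)$-connected union of such apartments (§4).
3. Downhill directions can therefore be chosen continuously on the $(d-1)$-skeleton. Following them pushes any $(d-1)$-dimensional complex down to bounded height (§5).

We use no result from the papers mentioned above. The inputs are the general theorems listed in §2. One of them, Haboush's theorem, is not used in [BKW]. Unlike [BKW], we do not show that a cocompact subcomplex is itself $(d-2)$-connected, since the theorem does not require this.

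### Sources of ideas

Three ideas come from Leuzinger and Young's work on filling functions of lattices in Lie groups [LY] (see also [Yo]): coning off to generic chambers one skeleton at a time, leaving the cusp along generic flats, and using spheres in such flats as obstructions. We replace their probabilistic and dynamical estimates by Zariski density and compactness.

Measuring instability by degrees of subbundles goes back to Harder and Narasimhan [HN]. The weights $k(n-k)$ below are borrowed from height functions in homogeneous dynamics [EMM, BQ]. Testing short vectors against invariant polynomials is classical; compare [MT].

## 2. Notation and standard tools

Let $\mathbb F_q$ be the constant field of $K$, and write $\log=\log_q$. The absolute values $|\cdot|_v$ are the normalized ones, so the product formula holds. Let $\mathcal O_v\subset K_v$ be the valuation ring.

Since $\mathbf G$ has no non-trivial characters, it lies in $\mathrm{SL}_n$. The group $\Gamma=\mathbf G(K)\cap \mathrm{GL}_n(\mathcal O_S)$ is discrete in
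$$G=\prod_{v\in S}\mathbf G(K_v).$$
For $g\in G$ we put $g_v=1$ when $v\notin S$.

For $v\in S$ choose a maximal $K_v$-split torus $\mathbf T_v$ and opposite minimal parabolic $K_v$-subgroups $\mathbf P_v^{\pm}$ containing it. Let $\mathbf U_v$ be the unipotent radical of $\mathbf P_v^+$. Write $T$, $P^\pm$, $U$ for the products over $S$ of the groups of $K_v$-points.

### Algebraic groups

**(A1)** $\mathbf G(K_v)$ is Zariski dense in $\mathbf G$ [Bo, 18.3].

**(A2)** Multiplication $\mathbf U_v\times\mathbf P_v^-\to\mathbf G$ is an open immersion defined over $K_v$ [Bo, 14.21].

**(A3)** (Chevalley [Bo, 5.1].) $\mathbf G$ is the stabilizer of a $K$-rational line in some $K$-representation of $\mathrm{GL}_n$. Having no non-trivial characters, it is the stabilizer of a $K$-rational vector $e$.

**(A4)** (Haboush [Hab].) In a representation of a reductive group over an algebraically closed field, each non-zero fixed vector has an invariant homogeneous polynomial of positive degree that does not vanish on it. If the representation is defined over $K$, the polynomial can be taken over $K$, because invariants commute with field extension.

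We also use the Riemann–Roch theorem and the finiteness of the class number of $K$.

### Buildings

Let $X$ be the product of the Bruhat–Tits buildings of the groups $\mathbf G(K_v)$, $v\in S$. For the following facts see [Ti], [AB, Ch. 11] and [BH, II.9].

**(B1)** $X$ is a locally finite $d$-dimensional polysimplicial CAT(0) complex. The group $G$ acts properly and cocompactly by cellular isometries. Given a point $p$ of an apartment, there is a retraction of $X$ onto that apartment which preserves distances from $p$.

**(B2)** The apartment $\Sigma_v$ of $\mathbf T_v$ is an affine space under $\operatorname{Hom}(X^*(\mathbf T_v),\mathbb R)$. An element $a\in\mathbf T_v(K_v)$ translates it by a fixed non-zero multiple of $\chi\mapsto\log|\chi(a)|_v$. Thus $T$ acts cocompactly on $\Sigma=\prod_v\Sigma_v$. Fix $o=(o_v)\in\Sigma$.

**(B3)** The boundary $\partial X$, with the angular metric, is a CAT(1) spherical building of dimension $d-1$. Its apartments are the round spheres $g\,\partial\Sigma$. The groups $P^\pm$ stabilize chambers $C^\pm\subset\partial\Sigma$. There is a finite set $N\subset G$, normalizing the tori $\mathbf T_v$, with $\partial\Sigma=\bigcup_{\nu\in N}\nu C^+$.

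Write $x+t\xi$ for the point at distance $t$ from $x\in X$ on the ray towards $\xi\in\partial X$. This point depends continuously on $(x,t,\xi)$, and
$$\operatorname{dist}(x+t\xi,\;x'+t\xi)\le \operatorname{dist}(x,x').\tag{1}$$

**Lemma 1.** *A finite non-empty union of apartments of $\partial X$ with a common chamber is $(d-2)$-connected.*

*Proof.* For $d=1$ this only says that the union is non-empty. Otherwise, let $\eta$ be an interior point of the common chamber. In each of the apartments, the antipode of $\eta$ is interior to a chamber. So every point of the $(d-2)$-skeleton has distance less than $\pi$ from $\eta$. It is joined to $\eta$ by a unique geodesic, which lies in the union. These geodesics contract the skeleton within the union. Now apply cellular approximation. ∎

### Brown's criterion

We use the following case of [Br, Theorems 2.2 and 3.2]. Let $\Gamma$ act cellularly, with finite cell stabilizers, on a contractible complex. Suppose the complex is an increasing union of non-empty, invariant, cocompact subcomplexes $X_t$.

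Then $\Gamma$ is of type $FP_m$ if and only if for each $t$ there is $s\ge t$ such that $X_t\to X_s$ is trivial on $\widetilde H_i$ for all $i<m$. If the same also holds for $\pi_i$, then $\Gamma$ is of type $F_m$.

### Normalizations

Let $V=\bigwedge K^n$ be the exterior algebra. Give $V_v=V\otimes K_v$ the maximum norm $\|\cdot\|_v$ in the standard basis. Using operator norms on $V_v$, put
$$\ell(g)=\sum_{v\in S}\log\max\bigl(\|g_v\|,\|g_v^{-1}\|\bigr).$$
This function is subadditive and bounded on compact sets. Cutting the segment $[o,go]$ into pieces of length at most one writes $g$ as a product of at most $\operatorname{dist}(o,go)+2$ elements of a fixed compact set. So, after multiplying the metric of $X$ by a constant, we have
$$\ell(g)\le \operatorname{dist}(o,go)+b\tag{2}$$
for some constant $b$.

Now fix $R>0$ such that every cell has diameter at most $R$, every point of $X$ is within $R$ of $Go$, and every point of $\Sigma$ is within $R$ of $To$.

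## 3. The height

For a subspace $W\subset K^n$, let $w\in V$ be the exterior product of a basis. For $g\in G$ put
$$\deg_gW=-\sum_{\text{all }v}\log\|g_v^{-1}w\|_v\in\mathbb Z .$$
By the product formula this is independent of the basis, and it vanishes for $W=0$ and $W=K^n$.

The lattices $g_v\mathcal O_v^n$ define a vector bundle $\mathcal E_g$ on the smooth projective curve of $K$. The number $\deg_gW$ is the degree of its subbundle with generic fibre $W$. Degree is additive in exact sequences and does not decrease under saturation. Hence
$$\deg_gW+\deg_gW'\le\deg_g(W\cap W')+\deg_g(W+W').\tag{3}$$
From (2) we get
$$|\deg_gW-\deg_{g'}W|\le \operatorname{dist}(go,g'o)+b.\tag{4}$$

The product formula, applied to a non-zero coordinate of $w$, gives $\deg_1W\le0$. By (4), the integers $\deg_gW$ are therefore bounded above for each $g$. So we can define
$$\mu_g(W)=\frac{\deg_gW}{k(n-k)}\quad(0<k=\dim W<n),\qquad H(g)=\max_W\mu_g(W).$$
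The estimate (4) also holds for $\mu$ and for $H$. For $\gamma\in\Gamma$ we have $\deg_{\gamma g}\gamma W=\deg_gW$, so $H(\gamma g)=H(g)$.

The *height* on $X$ is
$$h(x)=\sup_{g\in G}\bigl(H(g)-\operatorname{dist}(x,go)\bigr).$$
It is $\Gamma$-invariant and $1$-Lipschitz, and (4) gives
$$H(g)\le h(go)\le H(g)+b.\tag{5}$$

The next lemma is a form of Mahler's compactness criterion.

**Lemma 2.** *The function $h$ is unbounded above, and each set $\{h\le t\}$ is compact modulo $\Gamma$.*

*Proof.* Since $\mathbf G$ is isotropic, it has a non-trivial $K$-cocharacter $\lambda$. Choose $0\neq w\in K^n$ with $\lambda(s)w=s^jw$ and $j\ne0$. Let $g$ be $\lambda(s)$ at one place $v\in S$ and $1$ elsewhere. Then $\deg_g(Kw)=\deg_1(Kw)+j\log|s|_v$, which is unbounded above as $s$ ranges over $K_v^\times$.

For the second assertion, it suffices by (5) to show that $\{H\le t\}$ is relatively compact modulo $\Gamma$.

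We first recall that, given $r$ and $\beta\ge0$, there are only finitely many isomorphism classes of bundles $\mathcal E$ of rank $r$ with $|\deg\mathcal E|\le\beta$ and all subbundles of degree at most $\beta$. For $r=1$ this is the finiteness of the class number. For $r>1$, Riemann–Roch gives a divisor $D$, depending only on $\beta$, such that $\mathcal E(D)$ has a non-zero section. So $\mathcal E$ has a line subbundle $\mathcal L$ with $-\deg D\le\deg\mathcal L\le\beta$. The quotient $\mathcal E/\mathcal L$ satisfies bounds of the same kind. By induction there are finitely many possibilities for $\mathcal L$ and $\mathcal E/\mathcal L$, and each group $\operatorname{Ext}^1(\mathcal E/\mathcal L,\mathcal L)$ is finite.

Thus the bundles $\mathcal E_g$ with $H(g)\le t$ fall into finitely many isomorphism classes. An isomorphism $\mathcal E_{g'}\to\mathcal E_g$ is a matrix $\gamma\in\mathrm{GL}_n(\mathcal O_S)$ with $g\in\gamma g'\prod_{v\in S}\mathrm{GL}_n(\mathcal O_v)$. Therefore
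$$\{H\le t\}\subset \mathrm{GL}_n(\mathcal O_S)\,\Omega$$
for a compact set $\Omega\subset\prod_{v\in S}\mathrm{GL}_n(K_v)$.

Write $g\in\{H\le t\}$ as $\gamma\omega$ accordingly, and let $e$ be as in (A3). Then $\gamma^{-1}e=\omega g^{-1}e=\omega e$ lies in the compact set $\Omega e$. The coordinates of $\gamma^{-1}e$ lie in a fixed fractional ideal of $\mathcal O_S$, which is closed and discrete in $\prod_{v\in S}K_v$. So $\gamma^{-1}e$ takes finitely many values. Hence $\gamma$ lies in one of finitely many cosets $\Gamma\gamma_i$, and $g\in\bigcup_i\Gamma(\gamma_i\Omega\cap G)$. ∎

Call a proper non-zero subspace $W$ *critical at $g$* if
$$\mu_g(W)>(1-n^{-2})H(g).$$
Call a vector of $V$ or $V_v$ *null* if every homogeneous polynomial of positive degree in $K[V]^{\mathbf G}$ vanishes on it. Call $W$ null if $w$ is null.

**Lemma 3.**

(a) *At each $g$ there is at most one critical subspace of each dimension.*

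(b) *There is a constant $b_1\geq0$ such that $W$ is null whenever $\deg_gW>b_1$ for some $g\in G$.*

*Proof.* (a) Let $W,W'$ be critical of dimension $k$. This forces $H(g)>0$. Write $\dim(W\cap W')=k-j$. By (3),
$$
\begin{aligned}
2k(n-k)(1-n^{-2})H(g)&<\bigl[(k-j)(n-k+j)+(k+j)(n-k-j)\bigr]H(g)\\
&=\bigl[2k(n-k)-2j^2\bigr]H(g).
\end{aligned}
$$
So $j^2<k(n-k)/n^2<1$, and $W=W'$.

(b) By Hilbert's basis theorem, finitely many homogeneous invariants suffice to define the null vectors. Let $f$ be one of them, of degree $m\geq1$, and suppose $f(w)\ne0$. Let $c_v$ be the largest $v$-adic absolute value of a coefficient of $f$. Then $c_v=1$ for almost all $v$. The product formula and invariance give
$$0=\sum_v\log|f(g_v^{-1}w)|_v\le\sum_v\log c_v-m\deg_gW .$$
This bounds $\deg_gW$ in terms of $f$ alone. ∎

## 4. Generic apartments

Let $Z$ be the space of tuples $z=([u_v])_{v\in S}$, where $[u_v]\in\mathbb P(V_v)$ is a line of null vectors. It is compact, and $G$ acts on it continuously. A null subspace $W$ gives the point $z_W=([w])_{v\in S}$.

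Write $u=\sum_\chi u_\chi$ for the decomposition of $u\in V_v$ into weight vectors for $\mathbf T_v$. For $c\ge0$, call $z$ *$c$-stable* if, for each $v\in S$, the convex hull of
$$\bigl\{\chi:\ \|(u_v)_\chi\|_v\ge q^{-c}\|u_v\|_v\bigr\}\tag{6}$$
is a neighbourhood of $0$ in $X^*(\mathbf T_v)\otimes\mathbb R$. Since the norms are ultrametric, the $c$-stable points form an open and closed subset of $Z$.

Call $z$ *stable* if it is $c$-stable for some $c$. This depends only on which components $(u_v)_\chi$ are non-zero. Elements normalizing the tori permute the weights linearly, so they preserve stability.

Call a subset of $G$ *generic* if it has the form $\prod_{v\in S}\mathbf O_v(K_v)$, where each $\mathbf O_v$ is a non-empty Zariski open subset of $\mathbf G_{K_v}$. By (A1) and the connectedness of $\mathbf G$, finitely many generic sets always have a common point.

**Lemma 4.** *For each $z\in Z$, the set of $g\in G$ such that $g^{-1}z$ is stable is generic.*

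*Proof.* Fix $v\in S$ and put $u=u_v$. The condition on $g_v$ is Zariski open, so we only need to show that it can be met.

Let $V'$ be the span of $\mathbf G(K_v)u$. It is a $\mathbf G$-submodule by (A1). Since $u$ is null and non-zero, it is not fixed by $\mathbf G$, by (A4). As $\mathbf G$ is absolutely almost simple, it therefore acts on $V'$ with finite kernel. So the weights of $\mathbf T_v$ on $V'$ span $X^*(\mathbf T_v)\otimes\mathbb R$. Their sum, with multiplicities, is zero, because $\mathbf G$ acts trivially on $\det V'$. Hence their convex hull is a neighbourhood of $0$.

For each of these weights $\chi$, the regular map $g_v\mapsto(g_v^{-1}u)_\chi$ is not identically zero, by the definition of $V'$. So all these maps are non-zero on a common non-empty Zariski open set. ∎

**Definition.** Let $x\in X$ and $F\subset Z$. An element $g\in G$ is *$c$-good for $(x,F)$* if $\operatorname{dist}(x,go)\le c$ and $g^{-1}z$ is $c$-stable for all $z\in F$.

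Such an element is also $(c+\operatorname{dist}(x,x'))$-good for $(x',F')$ whenever $F'\subset F$.

For each $x\in X$ choose $g_x\in G$ with $\operatorname{dist}(x,g_xo)\le R$, and put
$$F_x=\{z_W:\ W\text{ is null and critical at }g_x\}.$$
By Lemma 3(a), $|F_x|<n$. None of our choices needs to be $\Gamma$-equivariant.

**Proposition 5 (the height drops in every direction).** *For all $c,\delta\ge0$ there are $L>0$ and $t$ with the following property. If $h(x)\ge t$ and $g$ is $c$-good for $(x,F_x)$, then*
$$h(go+L\xi)\le h(x)-\delta\qquad\text{for all }\xi\in g\,\partial\Sigma .$$

*Proof.* In this proof $O(1)$ denotes quantities bounded in terms of $c$ and the fixed data. In particular, the bounds do not depend on $L$.

We first claim that there is $\varepsilon>0$ such that, if $W$ is null and $g^{-1}z_W$ is $c$-stable, then
$$\deg_{ga}W\le\deg_gW-\varepsilon\operatorname{dist}(o,ao)+O(1)\qquad\text{for all }a\in T.\tag{7}$$
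Fix $v\in S$ and put $u=g_v^{-1}w$. There are finitely many possibilities for the set (6), and its convex hull is a neighbourhood of $0$. By (B2), some $\chi$ in this set satisfies
$$-\log|\chi(a_v)|_v\ge\varepsilon\operatorname{dist}(o_v,a_vo_v),$$
where $\varepsilon>0$ depends only on the fixed data. The $\chi$-component of $a_v^{-1}u$ is $\chi(a_v)^{-1}u_\chi$, and the projections onto weight spaces are bounded. Hence
$$\log\|a_v^{-1}u\|_v\ge\log\|u\|_v+\varepsilon\operatorname{dist}(o_v,a_vo_v)-O(1).$$
Summing over $v\in S$ gives (7).

Now let $y=go+L\xi\in g\Sigma$. Choose $a\in T$ with $\operatorname{dist}(y,gao)\le R$, and choose $W$ with $\mu_{ga}(W)=H(ga)$. Since $\operatorname{dist}(g_xo,gao)\le L+O(1)$, two applications of (4) give
$$\mu_{g_x}(W)\ge H(g_x)-2L-O(1).$$
Also $H(g_x)=h(x)+O(1)$ by (5). So if $t$ is large in terms of $c$ and $L$, then $W$ is critical at $g_x$ and $\deg_{g_x}W>b_1$. By Lemma 3(b), $W$ is null. Thus $z_W\in F_x$, and (7) applies.

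Divide (7) by $k(n-k)\le n^2$, where $k=\dim W$, and use $\operatorname{dist}(o,ao)\ge L-R$. This gives
$$H(ga)=\mu_{ga}(W)\le H(g)-\varepsilon L/n^2+O(1).$$
By (5), $h(y)\le h(x)-\varepsilon L/n^2+O(1)$. Choose first $L$ and then $t$ large enough. ∎

For a finite set $E\subset G$, put $A(E)=\bigcup_{g\in E}g\,\partial\Sigma$.

**Proposition 6 (general position).** *For all $c$ and $m$ there is $c'$ with the following property. Let $x\in X$, and let $F\subset Z$ and $E\subset G$ have at most $m$ elements each; either may be empty. Suppose all elements of $E$ are $c$-good for $(x,F)$. Then there is a non-empty set $E'\subset G$ such that:*

- *$|E'|\le m|N|+1$, and all elements of $E'$ are $c'$-good for $(x,F)$;*
- *$A(E')$ is $(d-2)$-connected and contains $A(E)$.*

*Proof.* The statement is invariant under translating $(x,F,E)$ by $G$. At the cost of adding $R$ to the constants, we may therefore assume $x=o$. We may also fix the cardinalities of $F=\{z_i\}$ and $E=\{g_j\}$. The tuples $((z_i),(g_j))$ satisfying the hypothesis, with repetitions allowed, form a compact space.

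Fix one such tuple. We look for $y\in G$ satisfying two conditions.

1. The point $y^{-1}z_i$ is stable for every $i$.
2. For every $j$ and every $\nu\in N$, we have $y\in g_j\nu\,u_{j\nu}P^-$ with $u_{j\nu}\in U$, and $(g_j\nu u_{j\nu})^{-1}z_i$ is stable for every $i$.

Condition 1 is generic by Lemma 4. For condition 2, fix $j$ and $\nu$. At each place, the requirement on $u_{j\nu}$ defines a Zariski open subset of $\mathbf U_v$. This subset contains $1$, because the points $\nu^{-1}g_j^{-1}z_i$ are stable. By (A2), the resulting condition on $y$ is generic. Hence a suitable $y$ exists. Put
$$E'=\{y\}\cup\{g_j\nu u_{j\nu}\}_{j,\nu}.$$
We have
$$g_j\nu u_{j\nu}C^+=g_j\nu C^+,\qquad g_j\nu u_{j\nu}C^-=yC^-.$$
The first equality shows that $A(E')\supset A(E)$. The second shows that the apartments making up $A(E')$ share the chamber $yC^-$. So $A(E')$ is $(d-2)$-connected by Lemma 1.

Choose $c'$ so that all $g'\in E'$ are $c'$-good for $(o,F)$ and satisfy $\operatorname{dist}(o,g'o)<c'$. By (A2), with $y$ fixed, $u_{j\nu}$ is defined and continuous as a function of $g_j$ near the given value. Moreover, $c'$-stability is an open condition. So the same $y$ and $c'$ work for all nearby tuples. By compactness, one value of $c'$ works for all tuples. ∎

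## 5. Moving downhill

Let $Y$ be the $(d-1)$-skeleton of $X$.

**Proposition 7.** *There are a continuous map $\xi:Y\to\partial X$ and constants $L>0$ and $t_0$ such that*
$$h\bigl(y+L\,\xi(y)\bigr)\le h(y)-R-1\qquad\text{for all }y\in Y\text{ with }h(y)\ge t_0 .$$

*Proof.* For a closed cell $\sigma$ of $X$, let $x_\sigma$ be its barycentre. Put
$$F_\sigma=\bigcup_{\tau\supseteq\sigma}F_{x_\tau},$$
where $\tau$ runs over the cells containing $\sigma$. These sets have uniformly bounded size, and $F_\sigma\subset F_\tau$ when $\tau$ is a face of $\sigma$.

By induction on $j=\dim\sigma\le d-1$, we construct sets $E_\sigma\subset G$ and the restrictions $\xi|_\sigma$ so that:

- $|E_\sigma|\le m_j$, and all elements of $E_\sigma$ are $c_j$-good for $(x_\sigma,F_\sigma)$;
- $\xi(\sigma)\subset A(E_\sigma)$.

Here $m_j$ and $c_j$ depend only on $j$.

Let $E$ be the union of the sets $E_\tau$ over the proper faces $\tau$ of $\sigma$. It is empty if $\sigma$ is a vertex. Otherwise its size is uniformly bounded, and its elements are $(\max_{i<j}c_i+R)$-good for $(x_\sigma,F_\sigma)$. Let $E_\sigma$ be the set $E'$ supplied by Proposition 6.

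The map $\xi$ is already defined on the boundary of $\sigma$, a sphere of dimension at most $d-2$. There it takes values in $A(E)\subset A(E_\sigma)$. Since $A(E_\sigma)$ is $(d-2)$-connected, $\xi$ extends to a map $\sigma\to A(E_\sigma)$. This completes the induction.

Put $c=\max_jc_j$. Take $L$ and $t$ from Proposition 5 with $\delta=c+3R+1$, and put $t_0=t+R$. Let $y\in\sigma\subset Y$ satisfy $h(y)\ge t_0$. Then $h(x_\sigma)\ge t$. Also $\xi(y)\in g\,\partial\Sigma$ for some $g\in E_\sigma$, and $\operatorname{dist}(y,go)\le c+R$. By (1) and Proposition 5,
$$
\begin{aligned}
h(y+L\xi(y))&\le h(go+L\xi(y))+c+R\\
&\le h(x_\sigma)-2R-1\\
&\le h(y)-R-1. \qquad ∎
\end{aligned}
$$

Fix $\xi$, $L$ and $t_0$ as in Proposition 7, and put $B=2(L+R)+1$.

**Lemma 8.** *Let $t\ge t_0$. Let $M$ be a finite complex of dimension at most $d-1$, and let $f:M\to X$ be continuous. Then $f$ is homotopic to a map into $\{h\le t+B\}$ by a homotopy with two properties:*

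- *the track of each $p\in M$ has height at most $\max(h(f(p)),t)+B$;*
- *this track is constant if $f(p)\in Y$ and $h(f(p))\le t$.*

*Proof.* Since $\dim M<d$, any map $M\to X$ can be pushed into $Y$ as in the cellular approximation theorem. Perturb it inside each open $d$-cell so that it misses a point, and project radially from that point. This moves points by at most $R$ and does not move points of $Y$.

Define a continuous map $\Phi:Y\to X$ by
$$\Phi(y)=y+\theta(y)L\,\xi(y),\qquad \theta(y)=\min\bigl(1,\max(0,h(y)-t)\bigr).$$
Let $f_0$ be $f$ pushed into $Y$. Inductively, let $f_{i+1}$ be $\Phi\circ f_i$ pushed into $Y$. Consecutive maps are at distance at most $L+R$.

If $h(f_i(p))\ge t+1$, then $h(f_{i+1}(p))\le h(f_i(p))-1$ by Proposition 7. Otherwise $h(f_{i+1}(p))\le t+1+L+R$. By induction,
$$h(f_i(p))\le\max\bigl(h(f(p))+R-i,\ \ t+1+L+R\bigr).$$
As $M$ is compact, $f_i$ maps into $\{h\le t+B\}$ for large $i$. Join $f,f_0,\dots,f_i$ by geodesic homotopies. The displayed bound gives the first property. The second holds because $\Phi$ fixes $Y\cap\{h\le t\}$ pointwise. ∎

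## 6. Proof of the Rank Theorem

Let $X_t$ be the union of the closed cells on which $h\le t$. Then
$$X_t\subset\{h\le t\}\subset X_{t+R}.$$
The $X_t$ are $\Gamma$-invariant, cocompact by Lemma 2, and exhaust $X$. Increasing $t_0$ if necessary, assume $X_{t_0}\neq\emptyset$. The space $X$ is contractible, and the discrete group $\Gamma$ acts with finite cell stabilizers. So Brown's criterion applies to $(X_t)_{t\ge t_0}$.

**$\Gamma$ is of type $F_{d-1}$.** For $d=1$ there is nothing to prove. Let $d\ge2$ and $t\ge t_0$, and let $Q\subset X_t$ be a finite subcomplex of dimension at most $d-2$. The inclusion of $Q$ extends to a map from the cone on $Q$ to $X$. By Lemma 8 we can move this map into $X_{t+B+R}$ without changing it on $Q$.

So every such $Q$ is null-homotopic in $X_{t+B+R}$. Hence $X_t\to X_{t+B+R}$ is trivial on $\pi_i$ and $\widetilde H_i$ for all $i\le d-2$. By Brown's criterion, $\Gamma$ is of type $F_{d-1}$.

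**$\Gamma$ is not of type $FP_d$.** Suppose it is, and put $t_1=t_0+B+R$. By Brown's criterion there is $s\ge t_1$ such that
$$\widetilde H_{d-1}(X_{t_1})\longrightarrow\widetilde H_{d-1}(X_s)\quad\text{is zero.}\tag{8}$$

By Proposition 6 with $E=\emptyset$, there is a constant $c$ such that every $x\in X$ has a $c$-good element for $(x,F_x)$. Take $L'$ and $t'$ from Proposition 5 for this $c$ and for $\delta=c+B+1$. By Lemma 2, there is $x$ with $h(x)>\max(t',s+c)$. Let $g$ be $c$-good for $(x,F_x)$, and put $p=go$. Then $h(p)\ge h(x)-c>s$, so $p\notin X_s$.

Let $M$ be the sphere of radius $L'$ about $p$ in $g\Sigma\cong\mathbb R^d$. On $M$ we have
$$h\le h(x)-c-B-1\le h(p)-B-1.$$
Lemma 8 with $t=t_0$ moves $M$ into $X_{t_1}$ through points of height at most
$$\max\bigl(h(p)-1,\ t_0+B\bigr)<h(p).$$
This homotopy avoids $p$. By (8), the fundamental class of $M$ therefore vanishes in $\widetilde H_{d-1}(X\smallsetminus\{p\})$.

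However, by (B1), the space $X\smallsetminus\{p\}$ retracts onto $g\Sigma\smallsetminus\{p\}$, where the class of $M$ is non-zero. This contradiction completes the proof. ∎
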